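# A short proof that free monoids are affine complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cégielski, Grigorieff and Guessarian proved that every congruence preserving function on a free monoid with at least three generators is a polynomial function. Arnold, Cégielski and Guessarian extended this to two generators. We give a self-contained one-page proof for all arities and all alphabets with at least two letters. It uses one elementary normal form lemma and the pigeonhole principle.

## 1. Introduction

Let $\Sigma^*$ be the free monoid on a finite or infinite alphabet $\Sigma$, with empty word $\varepsilon$. A function $f\colon(\Sigma^*)^k\to\Sigma^*$ *preserves* a congruence $\sim$ if $u_1\sim v_1,\dots,u_k\sim v_k$ implies $f(\mathbf u)\sim f(\mathbf v)$.

A *polynomial* is a word $P$ over $\Sigma\cup\{x_1,\dots,x_k\}$, where the $x_i$ are new symbols. Its value $P(\mathbf u)$ is obtained by substituting $u_i$ for each $x_i$. Polynomial functions preserve every congruence, because congruences are compatible with concatenation. The converse property is called *affine completeness*.

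**Theorem 1.** *If $|\Sigma|\ge2$, then every function $f\colon(\Sigma^*)^k\to\Sigma^*$ that preserves all congruences is a polynomial function.*

The hypothesis is sharp: on $\{a\}^*$, the function $a^n\mapsto a^{n^2}$ preserves all congruences and is not polynomial.

### Previous proofs

I know of three.

1. Cégielski, Grigorieff and Guessarian [1] proved the theorem for $|\Sigma|\ge3$. They show that $|f(\mathbf u)|$ is an affine function of the lengths $|u_i|$. They then determine how $f(\mathbf u)$ begins, by case analyses within inductions on length and on arity, and peel off one symbol at a time.

2. Arnold, Cégielski, Grigorieff and Guessarian [2] proved the analogue for unary functions on binary trees with at least three labels. They remark in their conclusion that the argument transfers to words and simplifies [1]. It consists of a separation lemma for pairs of substitutions, a three-case proof that $f$ is determined by its values on letters, and a classification of those values. Higher arities are treated, for trees, in [3].

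3. Arnold, Cégielski and Guessarian [4] proved the theorem for finite alphabets with at least two letters. They read a polynomial off the value of $f$ at a long word $\tau$, and compare it with $f$ using normal forms for the relation $\tau\sim u$. They also need the affine length formula, an induction on arity, an analysis of "strongly irreducible" factors to show that the polynomial has the right degree, and a uniqueness result for polynomials.

### What is new

The contribution is the proof of Theorem 1 in Section 2. From [4] I keep the idea of reading a polynomial off a value at long words, and the use of leftmost reduction. The other four ingredients of that proof are removed.

The new idea is to take the long words from an infinite family of mutually non-overlapping words, and to *test the resulting polynomials at a fixed short word of the same family*. This single test leaves only finitely many possible polynomials, and the pigeonhole principle finishes the proof. Unlike the arguments of [1, 2], the proof has no case analysis, needs no third letter, and handles all variables at once.

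The paper [1] also shows that, with three letters, it suffices to preserve the kernels of endomorphisms. Section 3 gives a short independent proof of this variant. It is not needed for Theorem 1.

## 2. Proof of Theorem 1

Fix distinct letters $a,b$, and call the words

$$t_m=a(ab)^mb\qquad(m\ge1)$$

*blocks*. They have the following property.

> **(D)** In any word, two distinct occurrences of blocks are disjoint.

Indeed, a block begins with $aa$, while each $a$ of a block other than the first is followed by $b$. So no block starts at a later position inside another. Two blocks that start at the same position both end at the first $bb$, so they coincide.

For $n\ge1$, call a word *$n$-reduced* if none of $t_{n+1},\dots,t_{n+k}$ occurs in it. These blocks have length greater than $n$, so every word of length at most $n$ is $n$-reduced. The following lemma is a standard fact about non-overlapping rewriting rules (compare [4, §4]).

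**Lemma.** *Let $u_1,\dots,u_k$ be words of length at most $n$, and let $\sim$ be the congruence generated by the relations $t_{n+i}\sim u_i$ for $1\le i\le k$. Then any two congruent $n$-reduced words are equal.*

*Proof.* Given a word $w$, repeatedly replace the leftmost occurrence of any $t_{n+i}$ by the corresponding $u_i$. Each step shortens the word, so the process ends at an $n$-reduced word $\rho(w)$.

By (D), the process applied to a product $pz$ works inside the first factor until it reaches $\rho(p)z$. If $z=t_{n+i}q$, then, again by (D), the next step gives $\rho(p)u_iq$. So the processes for $pt_{n+i}q$ and $pu_iq$ both pass through $\rho(p)u_iq$, and

$$\rho(pt_{n+i}q)=\rho(pu_iq).$$

The pairs $(pt_{n+i}q,\ pu_iq)$ generate $\sim$ as an equivalence relation. Hence $\rho$ is constant on congruence classes. Since it fixes $n$-reduced words, the lemma follows. ∎

*Proof of Theorem 1.* Put $\mathbf t_n=(t_{n+1},\dots,t_{n+k})$. In the word $f(\mathbf t_n)$, replace every occurrence of $t_{n+i}$ by $x_i$, for all $1\le i\le k$. By (D) this is unambiguous. The result is a polynomial $P_n$ that contains no $t_{n+i}$ and satisfies $P_n(\mathbf t_n)=f(\mathbf t_n)$.

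For $\mathbf u$ and $\sim$ as in the Lemma, we have $f(\mathbf u)\sim f(\mathbf t_n)=P_n(\mathbf t_n)\sim P_n(\mathbf u)$. The Lemma therefore gives:

> **(∗)** If $u_1,\dots,u_k$ and $f(\mathbf u)$ have length at most $n$, and $P_n(\mathbf u)$ is $n$-reduced, then $P_n(\mathbf u)=f(\mathbf u)$.

We apply (∗) twice. First take $\mathbf e=(t_1,\dots,t_1)$. The word $P_n(\mathbf e)$ is $n$-reduced: by (D), an occurrence of $t_{n+i}$ in it would be disjoint from all the substituted copies of $t_1$, so it would already occur in $P_n$. Hence

$$P_n(\mathbf e)=f(\mathbf e)\quad\text{for all large }n.$$

Only finitely many polynomials take the value $f(\mathbf e)$ at $\mathbf e$, since each has length at most $|f(\mathbf e)|$ and uses only variables and letters of $f(\mathbf e)$. So one polynomial $P$ equals $P_n$ for infinitely many $n$.

Now let $\mathbf u$ be arbitrary. Choose $n$ with $P_n=P$ that exceeds the lengths of $u_1,\dots,u_k$, $f(\mathbf u)$ and $P(\mathbf u)$. Then $P(\mathbf u)$ is $n$-reduced, and (∗) gives $P(\mathbf u)=f(\mathbf u)$. ∎

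**Remark.** Substituting an arbitrary short word into a polynomial can create a long block. For example, $a(ab)^n\,x_1\,bb$ takes the value $t_{n+1}$ at the letter $a$. This is the difficulty that the degree count and the strongly irreducible factors of [4] address. Substituting the block $t_1$ cannot create a longer block, so the first application of (∗) needs no information about $P_n$.

## 3. Complement: kernels of endomorphisms

Following [1], call $f$ *RCP* (restricted congruence preserving) if it preserves the kernel of every endomorphism of $\Sigma^*$. Polynomial functions are RCP, and fixing some arguments of an RCP function gives an RCP function.

**Theorem 2** ([1]). *If $|\Sigma|\ge3$, then every RCP function $f\colon(\Sigma^*)^k\to\Sigma^*$ is a polynomial function.*

This fails for two letters [4, §1]. We follow the plan of [2]: prove uniqueness from the values on letters, then interpolate those values. A minimal counterexample replaces the separation lemma and the three cases of [2]. The one-variable part of Step 2 is the argument of [2].

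*Proof.* Write $[c\mapsto w]$ for the endomorphism that sends the letter $c$ to $w$ and fixes all other letters.

**Step 1. Two RCP functions $f,g$ that agree on $\Sigma^k$ are equal.**

By extending the agreement from letters to words one argument at a time, we may assume $k=1$. Suppose that $w$ is a shortest word with $f(w)\ne g(w)$. Write $f(w)=pU$ and $g(w)=pV$, where $p$ is the longest common prefix. Choose a letter $c$ that begins neither $U$ nor $V$.

Every endomorphism $\varphi$ that moves only $c$ leaves the first letters of $U$ and $V$ in place, when they exist. Hence $\varphi(U)\ne\varphi(V)$, and so $\varphi(f(w))\ne\varphi(g(w))$.

If $c$ occurs in $w$, take $\varphi=[c\mapsto\varepsilon]$ and $v=\varphi(w)$. Otherwise take $\varphi=[c\mapsto w]$ and $v=c$. In both cases $\varphi(v)=\varphi(w)$. Also $f(v)=g(v)$, because $v$ is shorter than $w$ or is a letter. Thus

$$\varphi(f(w))=\varphi(f(v))=\varphi(g(v))=\varphi(g(w)),$$

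a contradiction.

**Step 2. An RCP function $f$ agrees on $\Sigma^k$ with a polynomial.**

Call two tuples of letters *$\{r,s\}$-neighbours* if they differ in exactly one coordinate, where one has $r$ and the other has $s$. The values of $f$ at such tuples have the same image under the length-preserving map $[r\mapsto s]$. Any two tuples are joined by a chain of neighbours, so all the words $f(\mathbf y)$ with $\mathbf y\in\Sigma^k$ have the same length.

Fix a position, and let $g(\mathbf y)$ be the letter of $f(\mathbf y)$ in that position. It suffices to show that $g$ is a constant or a projection. We know that:

> **(N)** The values of $g$ at $\{r,s\}$-neighbours are equal or both lie in $\{r,s\}$.

Let $h\colon\Sigma\to\Sigma$ be obtained by fixing all but one argument of $g$. Suppose that $h(r)=s\ne r$. For every $c\notin\{r,s\}$, comparing $h(c)$ with $h(r)$ by (N) gives $h(c)=s$. Such a $c$ exists, and comparing $h(s)$ with $h(r)$ and $h(c)$ gives $h(s)\in\{r,s\}\cap\{c,s\}=\{s\}$. So every such $h$ is constant or the identity.

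If all these maps are constant, then $g$ is constant. Otherwise we may assume that $g(\cdot,\mathbf z)$ is the identity for some $\mathbf z\in\Sigma^{k-1}$. Let $\mathbf z'$ be an $\{r,s\}$-neighbour of $\mathbf z$, and let $c\notin\{r,s\}$. By (N), $g(c,\mathbf z')=c$ and $g(r,\mathbf z')\in\{r,s\}$. So $g(\cdot,\mathbf z')$ is not constant, and is therefore the identity. Following chains of neighbours shows that $g$ is the first projection.

Steps 1 and 2 together prove the theorem. ∎

## References

[1] P. Cégielski, S. Grigorieff, I. Guessarian, *Congruence preserving functions on free monoids*, Algebra Universalis 78 (2017). arXiv:1609.01144.

[2] A. Arnold, P. Cégielski, S. Grigorieff, I. Guessarian, *The algebra of complete binary trees is affine complete*, arXiv:2006.04540 (2020).

[3] A. Arnold, P. Cégielski, S. Grigorieff, I. Guessarian, *The algebra of binary trees is affine complete*, arXiv:2011.03925 (2020).

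[4] A. Arnold, P. Cégielski, I. Guessarian, *Affine completeness of some free binary algebras*, Fundamenta Informaticae 186 (2022), 27–44. arXiv:2106.12846.
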